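\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Ap}{\mathcal A_p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rH}{\widetilde H}
\newcommand{\Gf}{\Gamma^{\emptyset}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

\title{A Cohen--Macaulay theorem for coprime actions on non-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an elementary abelian $p$-group $A$ of rank $r$ act on a finite $p'$-group $N$.
Quillen proved that the geometry of nontrivial $p$-subgroups of $N\rtimes A$ is homotopy Cohen--Macaulay when $N$ is solvable, and asked whether solvability is needed.
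We remove this hypothesis for $r\le5$.
We also remove it for every $r$, provided that $A$ induces no field automorphism on a composition factor of Lie rank less than $r-3$.
This covers all regular wreath products by $A$.
The remaining cases are reduced to the vanishing of one homology group, which we leave open.
\end{abstract}

\section{Introduction}

A recurring step in the local analysis of finite groups is to rebuild a group $N$ from the centralizers of its automorphisms of coprime order.
If the automorphisms form a non-cyclic abelian group, then their centralizers generate $N$.
One may go on to ask whether the centralizers contain all relations of $N$, all relations among the relations, and so on.
Quillen~\cite{Qu} put these questions in geometric form.

We recall his setup.
An elementary abelian $p$-group $A$ of rank $r$ acts on a finite $p'$-group $N$, and $G=N\rtimes A$.
The nontrivial $p$-subgroups of $G$ form a poset $\Gamma=\Ap(G)$, which is a geometry of rank $r$ with a string diagram.
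If $N$ is solvable, then $\Gamma$ is homotopy Cohen--Macaulay~\cite[Theorem 11.2]{Qu}. In particular it is homotopy equivalent to a wedge of spheres of dimension $r-1$.
Quillen asked whether this remains true for arbitrary $N$~\cite[Problem 12.3]{Qu}.

His argument passes through group extensions, and it stops at a product of copies of a non-abelian simple group $L$.
For such products Aschbacher~\cite{As} conjectured that $\Gamma$ is simply connected if $r\ge3$.
He proved this for alternating groups, Mathieu groups, groups of Lie rank at least $2$ and $\mathrm{PSL}_2(2^n)$, and Segev~\cite{Se} treated many groups of Lie rank $1$; see also~\cite{MP}.
At the other end, the homology in degree $r-1$ is nonzero when the action is faithful~\cite{Al,Di}, and non-vanishing of homology for all finite groups with $O_p(G)=1$ is the subject of the recent preprint~\cite{Op}.
These results do not address the degrees $2,\ldots,r-2$, which are our concern.

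Part of our setup resembles that of Blok and Hoffman~\cite{BH}.
They obtain amalgams for symplectic groups of small rank by using a geometry of larger rank than the building.
They then make the members of the amalgam slim, and recover the omitted parts from the other members.
We treat a group $L$ of Lie type with a field automorphism in the same spirit.
The root groups are cut down to the fixed field, and a torus is added as an extra member which restores them.
This gives a system of three subgroups even when $L$ has Lie rank $1$, and Tits' lemma then handles the fundamental group.

For the higher degrees we use this system to start an induction over slim subgeometries of $\Gamma$.
Its engine is the following observation.
If $g$ lies in a single simple factor of $N$, then a $p$-subgroup $E$ and its conjugate by $g$ both lie in $\langle g,E\rangle$, and this group is often solvable.
Quillen's theorem then shows that $g$ acts trivially on homology.
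The invariant part of the homology is computed separately.

\paragraph{The main result}
Let $L$ be a non-abelian simple direct factor of a chief factor of $G$.
We say that $A$ \emph{twists} $L$ if the stabilizer of $L$ in $A$ acts nontrivially on $L$.
In that case $L$ is of Lie type and the stabilizer induces a field automorphism of order $p$.
The \emph{Lie rank} of $L$ is the rank of its $BN$-pair.

\begin{thm}\label{thm:main}
Let an elementary abelian $p$-group $A$ of rank $r\ge1$ act on a finite $p'$-group $N$.
Suppose that $r\le5$, or that every simple group twisted by $A$ has Lie rank at least $r-3$.
Then $\Ap(N\rtimes A)$ is homotopy Cohen--Macaulay of dimension $r-1$.
\end{thm}

When nothing is twisted, the proof does not use the classification of finite simple groups.

\begin{cor}\label{cor:main}
The poset $\Ap(H)$ is homotopy Cohen--Macaulay in the following cases.
\begin{itemize}
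\item[\rm(a)] $H=K\wr A$ is the regular wreath product of a finite $p'$-group $K$ by an elementary abelian $p$-group $A$ of any rank.
\item[\rm(b)] $H$ is a finite $p$-solvable group with abelian Sylow $p$-subgroups of rank at most $5$.
\end{itemize}
\end{cor}

Theorem~\ref{thm:main} falls short of a complete answer to Quillen's question.
It leaves open the case where $r\ge6$ and a group of Lie rank at most $r-4$ is twisted.
By Lemma~\ref{lem:ext} below it would be enough to treat minimal normal subgroups, and for these we lose only one degree.

\begin{thm}\label{thm:almost}
Let $A$ be elementary abelian of any rank $r\ge1$, and let the $p'$-group $N$ be a minimal normal subgroup of $N\rtimes A$.
Then $\Ap(N\rtimes A)$ is $(r-3)$-connected.
It is $(r-2)$-connected if and only if its reduced integral homology vanishes in degree $r-2$.
\end{thm}

\paragraph{Organization of this paper}
Section~\ref{sec:prelim} collects the results that we quote.
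In Section~\ref{sec:geometry} we describe $\Gamma$ for a product of simple groups, together with its slim subgeometries and their residues.
Section~\ref{sec:sc} supplies the simple connectedness needed for the Hurewicz theorem.
In Section~\ref{sec:action} we study the action of $N$ on homology and settle the untwisted case.
The induction over slim geometries is set up in Section~\ref{sec:slim}.
In Section~\ref{sec:concrete} we apply it to concrete families of subgroups and prove the results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometries}
Topological terms for a finite poset refer to its order complex.
A poset is \emph{$d$-spherical} if it has dimension $d$ and is $(d-1)$-connected.
It is \emph{homotopy Cohen--Macaulay} of dimension $d$ if it is $d$-spherical and the link of each $j$-simplex is $(d-j-1)$-spherical.
Here $(-1)$-connected means non-empty, and $(-2)$-connected is no condition.

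\begin{lem}[{\cite[Theorem 9.1]{Qu}}]\label{lem:fibre}
Let $f\colon X\to Y$ be a map of posets, where $Y$ is $d$-spherical.
Suppose that for each $y\in Y$ of height $h$, the poset $Y_{>y}$ is $(d-h-1)$-spherical and $f^{-1}(Y_{\le y})$ is $h$-spherical.
Then $X$ is $d$-spherical.
\end{lem}

The proper part of a geometric lattice of rank $a$ is $(a-2)$-spherical~\cite{Bj}.
This applies to the subspace lattice of $\FF_p^a$, and it has the following consequence.

\begin{lem}\label{lem:affine}
Let $0\ne v\in\FF_p^a$. The poset of nonzero subspaces not containing $v$ is $(a-2)$-spherical.
\end{lem}
\begin{proof}
Send a subspace $D$ to the set of linear forms that vanish on $D$ and take the value $1$ at $v$.
This is an anti-isomorphism onto the poset of proper non-empty flats of an affine space of dimension $a-1$.
\end{proof}

\subsection{Coprime action}
A \emph{pair} $(N,A)$ consists of a finite $p'$-group $N$ and an elementary abelian $p$-group $A$ acting on it.
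Its \emph{rank} is the rank of $A$, and we put $\Gamma(N,A)=\Ap(N\rtimes A)$.
We use the following standard facts~\cite{FGT}.
\begin{itemize}
\item[(C1)] Every chain of $p$-subgroups of $N\rtimes A$ is $N$-conjugate to a unique chain in $A$. The stabilizer in $N$ of $E\le A$ is $C_N(E)$.
\item[(C2)] If $K$ is an $A$-invariant normal subgroup of $N$, then $C_N(A)$ maps onto $C_{N/K}(A)$. In particular $N=[N,A]C_N(A)$.
\item[(C3)] If $A\ne1$, then $N$ is generated by the centralizers of the subgroups of index $p$ in $A$.
\end{itemize}
If the action is not faithful, then $\Gamma(N,A)$ is contractible~\cite[Proposition 2.4]{Qu}.

\begin{defn}
A pair of rank $r$ is \emph{spherical} if $\Gamma(N,A)$ is $(r-2)$-connected.
Its \emph{residues} are the pairs $(C_N(E),F/E)$ with $E\le F\le A$.
It is \emph{residually spherical} if all its residues, including itself, are spherical.
\end{defn}

For $1\ne E\le A$ we have $\Gamma(N,A)_{>E}\cong\Gamma(C_N(E),A/E)$, and the subgroups of $E$ form a subspace lattice.
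Hence $\Gamma(N,A)$ is homotopy Cohen--Macaulay whenever $(N,A)$ is residually spherical.

\begin{thm}[{\cite[Theorem 11.2]{Qu}}]\label{thm:solvable}
If $N$ is solvable, then $(N,A)$ is residually spherical.
\end{thm}

The next lemma is the reduction step in Quillen's proof.

\begin{lem}\label{lem:ext}
Let $K$ be an $A$-invariant normal subgroup of $N$.
If $(K,A)$ and $(N/K,A)$ are residually spherical, then so is $(N,A)$.
\end{lem}
\begin{proof}
By (C2) the hypothesis passes to residues, so we need only show that $(N,A)$ is spherical.
Apply Lemma~\ref{lem:fibre} to the map $\Gamma(N,A)\to\Gamma(N/K,A)$.
Up to conjugacy its fibres are the posets $\Gamma(K,E)$ with $1\ne E\le A$.
\end{proof}

We call $(N,A)$ an \emph{untwisted product} if $N$ is a direct product of subgroups that are permuted by $A$, each being centralized by its stabilizer in $A$.
Residues of untwisted products are untwisted products.

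\subsection{Simple connectedness and amalgams}
The groups $C_N(E)$ with $1\ne E\le A$ form an amalgam under inclusion.
Let $\widehat N$ be its universal completion.
By (C1), the contractible poset $\Ap(A)$ is a strict fundamental domain for $N$ on $\Gamma(N,A)$.
Thus Tits' lemma~\cite{Ti} takes the following form.

\begin{lem}\label{lem:tits}
The poset $\Gamma(N,A)$ is connected if and only if $\widehat N\to N$ is onto.
It is simply connected if and only if this map is an isomorphism.
\end{lem}

By (C3) it follows that all pairs of rank at most $2$ are residually spherical.

\section{A geometry for a product of simple groups}\label{sec:geometry}

Let $L$ be a non-abelian simple $p'$-group.
We quote one consequence of the classification~\cite[\S2.5, \S7.1]{GLS}.
If $p$ divides $|\Aut(L)|$, then $p$ is odd, $L$ is of Lie type over a field of order $q=q_0^p\ge8$, and the Sylow $p$-subgroups of $\Aut(L)$ are conjugate to a cyclic group of field automorphisms.

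\begin{defn}
Let $C\le\Aut(L)$ be trivial, or generated by an element $\sigma$ of order $p$.
The \emph{basic pair} of rank $r\ge1$ for $(L,C)$ has
$$A=C\times A_0,\qquad N=L^{A_0},$$
where $A_0$ permutes the coordinates regularly and $C$ acts on each coordinate.
We write $\Gamma_r$, or $\Gamma$, for its geometry, and we identify $L$ with the factor of $N$ at $1\in A_0$.
\end{defn}

Suppose that $A$ acts faithfully on a product of non-abelian simple groups and is transitive on the factors.
Since $A$ is abelian, the stabilizer of a factor acts faithfully on that factor, and so has order at most $p$.
Such a pair is therefore basic.

\subsection{Residual geometries}
Call a $p$-subgroup $E$ of $G=N\rtimes A$ \emph{free} if it permutes the factors of $N$ freely.
If $E$ is not free, then it has a unique element $s$ that maps to $\sigma$ in $G/N$.
We let $\tau(E)$ be the automorphism of $L$ induced by $s$.
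It lies in the set $\Sigma=\sigma^L$ of $L$-conjugates of $\sigma$.
If $C=1$ we put $\Sigma=\emptyset$.

\begin{defn}
For $W\subseteq\Sigma$, the \emph{slim geometry} $\Gamma^W=\Gamma_r^W$ consists of all free $E\in\Gamma$, together with all non-free $E$ such that $\tau(E)\in W$.
\end{defn}

Thus $\Gf$ is the poset of nontrivial free subgroups, and $\Gamma^\Sigma=\Gamma$.

\begin{lem}\label{lem:residue}
Let $r\ge2$ and let $E$ be free of rank $1$. Then $(\Gamma_r^W)_{>E}\cong\Gamma_{r-1}^W$.
\end{lem}
\begin{proof}
Write $E=nDn^{-1}$ with $D\le A$ and $n\in N$.
As $D$ is free, $C_N(D)$ projects onto $L$, so we can choose $n$ with trivial coordinate in $L$.
Conjugation by $n$ then preserves $\tau$, and we may assume that $E=D$.

Now $(C_N(D),A/D)$ is the basic pair of rank $r-1$.
Its distinguished factor is the diagonal subgroup over the $D$-orbit of $L$, identified with $L$ by projection.
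Under this identification a subgroup $F>D$ is free exactly when $F/D$ is, and otherwise $\tau(F/D)=\tau(F)$.
\end{proof}

\subsection{Field automorphisms}\label{subsec:field}
Suppose that $C=\langle\sigma\rangle$, and put $L_0=C_L(\sigma)$.
Choose a Cartan subgroup $T$, a monomial subgroup $M$ and root groups $U_\alpha$ with respect to which $\sigma$ is a field automorphism.
All of these are $\sigma$-invariant, $T\ne1$, and $\sigma$ centralizes the Weyl group $M/T$.
Let $B^\pm=U^\pm T$ be the two opposite Borel subgroups.
They generate $L$.
Since $q\ge8$, the group $U^+$ is generated by the simple root groups~\cite{Ho}.

The following lemma says that the torus restores the slim root groups.

\begin{lem}\label{lem:restore}
We have $B^\pm=\langle T,C_{U^\pm}(\sigma)\rangle$. In particular $L=\langle T,L_0\rangle$.
\end{lem}
\begin{proof}
We use the structure of the groups of Lie rank $1$~\cite[\S2.4]{GLS}.
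Each $U_\alpha$ has a normal series, invariant under $T$ and $\sigma$, whose factors are $1$-dimensional spaces over fields of order at least $8$.
On each factor $T$ induces a group of scalars of index at most $3$ in the multiplicative group.
Such a group lies in no proper subfield, so $T$ acts irreducibly.
Also $\sigma$ acts semilinearly with a nonzero fixed vector, which lifts to a fixed element by (C2).
Hence $\langle T,C_{U_\alpha}(\sigma)\rangle$ covers every factor, and so contains $U_\alpha$.
\end{proof}

\section{Simple connectedness}\label{sec:sc}

To pass from homology to homotopy we need simple connectedness for all $L$, including the groups not treated in~\cite{As,Se}.
We therefore include a proof.

\begin{lem}\label{lem:rank3}
For a basic pair of rank $3$, the map $\widehat N\to N$ is an isomorphism.
\end{lem}
\begin{proof}
We regard $A_0$ as an affine space of dimension $2$ or $3$.
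Let $S\le L$ be $C$-invariant, and suppose that $S$ is solvable, or that $C\ne1$ and $S\le L_0$.
Then $\Gamma(S^{A_0},A)$ is simply connected.
By Lemma~\ref{lem:tits} there is a unique homomorphism
$\lambda_S\colon S^{A_0}\to\widehat N$ that agrees with the canonical maps on the centralizers.
By uniqueness these homomorphisms are compatible with inclusions of subgroups.

If $C=1$, let $\cG$ be the family of cyclic subgroups of $L$. Otherwise let
$$\cG=\{T,\ C_{U^+}(\sigma),\ C_{U^-}(\sigma)\}.$$
In both cases $\cG$ generates $L$.
A \emph{letter} is an element $g$ of a specified member $S$ of $\cG$.
For $x\in A_0$, let $g_x$ be the image under $\lambda_S$ of the function with value $g$ at $x$ and $1$ elsewhere.
Let $K_x\le\widehat N$ be generated by the elements $g_x$, where $g$ runs over all letters.

We claim that $K_x$ and $K_y$ commute if $x\ne y$.
If $C\ne1$, then any two members of $\cG$ lie together in $B^+$, $B^-$ or $L_0$, and the claim follows by applying the corresponding map $\lambda$.

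Now let $C=1$, and take $S,S'\in\cG$ and $g\in S$.
Let $H\le A$ have rank $2$, and let $f\in S'^{A}$ be $H$-invariant with $f(x)=1$.
By (C3), the group $S^{xH}$ of functions supported on the plane $xH$ is generated by its intersections with the groups $C_N(b)$ for $1\ne b\in H$.
Each such intersection commutes with $f$ inside $C_N(b)$.
Hence $g_x$ commutes with $\lambda_{S'}(f)$.
By (C3) again, every element of the abelian group $S'^A$ is a product of functions, each invariant under some $H$ of rank $2$.
If the element is trivial at $x$, we may divide each of these functions by its value at $x$ without changing the product.
So $g_x$ commutes with $h_y$ for all $h\in S'$, and the claim holds.

Since $A_0$ is not cyclic, (C3) shows that $\widehat N$ is generated by the groups $C_N(b)$ with $1\ne b\in A_0$.
Such a group is a product of copies of $L$, one for each line $Y$ in direction $b$.
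The letter $g$ in the copy at $Y$ equals $\prod_{x\in Y}g_x$ in $\widehat N$.
Thus the groups $K_x$ generate $\widehat N$.

Let $w$ be a word in the letters that is trivial in $L$, and let $w_x\in K_x$ be the corresponding element.
By the last paragraph,
$$\prod_{x\in Y}w_x=1\qquad\text{for every line } Y.$$
So $w_x$ lies in the product of the groups $K_y$ with $y\ne x$, and is therefore central in $\widehat N$.
The product of the $w_y$ over a plane is also trivial.
Multiplying the relations for the $p+1$ lines through $x$ in one plane, we find $w_x^p=1$.

The quotient of $\widehat N$ by all the $w_x$ is a quotient of $L^{A_0}$ that maps onto $N$.
Hence the kernel of $\widehat N\to N$ is a central elementary abelian $p$-group.
Since $N$ is a $p'$-group, the kernel is a direct factor.
It is trivial because $\widehat N$ is generated by $p'$-elements.
\end{proof}

\begin{prop}\label{prop:sc}
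If $(N,A)$ has rank at least $3$, then $\Gamma(N,A)$ is simply connected.
\end{prop}
\begin{proof}
In rank $3$ the assertion is that $(N,A)$ is residually spherical.
By Lemma~\ref{lem:ext} we may assume that $N$ is a minimal normal subgroup of $N\rtimes A$.
Then $N$ is abelian, or the action is not faithful, or Lemma~\ref{lem:rank3} applies.

In larger rank choose $E\le A$ of rank $3$.
The completion for $(N,E)$ is $N$, and it maps to $\widehat N$ as a section of $\widehat N\to N$.
This section is onto, since by (C3) each $C_N(D)$ is generated by the groups $C_N(\langle D,b\rangle)$ with $1\ne b\in E$.
\end{proof}

For an untwisted product only the case $C=1$ of Lemma~\ref{lem:rank3} is used.

\section{The group action}\label{sec:action}

From now on homology and cohomology have coefficients in a fixed algebraically closed field $k$ of arbitrary characteristic.
A poset is \emph{$m$-acyclic} if its reduced homology vanishes in degrees at most $m$.
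By universal coefficients, Proposition~\ref{prop:sc} and the Hurewicz theorem, a pair of rank $r$ is spherical as soon as its geometry is $(r-2)$-acyclic for every $k$.
Unless stated otherwise, $\Gamma$ belongs to a basic pair of rank $r\ge2$.

\subsection{Moving cycles}

\begin{lem}\label{lem:move}
Let $g\in L$, $m\ge0$ and $W,W'\subseteq\Sigma$. Suppose that
\begin{itemize}
\item[\rm(i)] $\Gamma_{r-1}^W$ is $(m-1)$-acyclic, and
\item[\rm(ii)] for each non-free $E\in\Gamma^W$, the poset $\Ap(\langle g,E\rangle)$ is $(\rank E-2)$-acyclic and lies in $\Gamma^{W'}$.
\end{itemize}
If $z$ is a reduced cycle of $\Gf$ of degree $i$, where $0\le i\le m$, then $gz-z$ is a boundary in $\Gamma^{W'}$.
\end{lem}
\begin{proof}
The statement in (ii) also holds for free $E$.
Indeed, the $E$-conjugates of $g$ then lie in distinct factors of $N$, so $\langle g,E\rangle\cong\langle g\rangle\wr E$.
All $p$-subgroups of this group are free, and Theorem~\ref{thm:solvable} applies to it.
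In particular both $\Gamma^W$ and $g\Gamma^W$ lie in $\Gamma^{W'}$.

Let $\Delta$ consist of the elements of $\Gamma^W$ of rank at least $2$, and put $\Delta'=\Delta\cup\Gf$.
The elements of $\Delta'-\Delta$ are the free subgroups of rank $1$.
By Lemma~\ref{lem:residue}, $H_i(\Delta',\Delta)$ is a sum of copies of $\rH_{i-1}(\Gamma_{r-1}^W)=0$.
So $z$ is homologous in $\Gamma^W$ to a cycle $z'$ of $\Delta$, and $gz$ is homologous in $g\Gamma^W$ to $gz'$.

It remains to compare $z'$ with $gz'$, which we do by the method of acyclic carriers.
For each simplex $c=(E_0<\cdots<E_j)$ of $\Delta$ we choose a $(j+1)$-chain $\theta(c)$ in $\Ap(\langle g,E_j\rangle)$ such that
$$\partial\theta(c)=gc-c-\theta(\partial c),$$
starting with $\theta=0$ on the empty simplex.
By induction on $j$, the right side is a reduced $j$-cycle of $\Ap(\langle g,E_j\rangle)$.
Since $\rank E_0\ge2$, we have $j\le\rank E_j-2$.
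So this cycle bounds and $\theta(c)$ exists.
Finally $gz'-z'=\partial\theta(z')$.
\end{proof}

\subsection{Invariant classes}
Let $\cP$ be the poset of free subgroups of $A$, including the trivial one.
For a covariant functor $F$ from $\cP$ to $k$-vector spaces, let $h^*(F)$ be the cohomology of $(\cP,\cP-\{1\})$ with coefficients in $F$.
Its cochain groups are
$$\prod_{1=D_0<D_1<\cdots<D_j}F(D_j).$$
A short exact sequence of functors gives a long exact sequence for $h^*$.

\begin{lem}\label{lem:functor}
Let $F_b(D)=H^b(C_N(D))$, with the restriction maps.
If $b>0$ and $j+b\le r-1$, then $h^j(F_b)=0$.
\end{lem}
\begin{proof}
If $k$ has characteristic $p$, then $F_b=0$, so assume that it does not.
Say that $F$ has \emph{level $n$} if $h^j(F)=0$ for all $j<r-n-1$.
This property is preserved by direct sums and extensions.

\emph{Step 1.}
For $A'\le A$, let $k_{A'}$ be the functor that is constant with value $k$ on the subgroups of $A'$, and zero elsewhere.
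Then $h^j(k_{A'})$ is the reduced cohomology in degree $j-1$ of the poset of nontrivial free subgroups of $A'$.
This poset is empty if $A'=1$, is a cone if $A'\ne1$ is free, and is described by Lemma~\ref{lem:affine} otherwise.
In all cases $h^j(k_{A'})=0$ for $j<\rank A'-1$.

The functor $D\mapsto k[A/D]$ is the sum of the functors $k_{\ker\chi}$ over all characters $\chi\colon A\to k^*$.
Hence $D\mapsto k[(A/D)^n]$ is a sum of functors $k_{A'}$ with $\rank A'\ge r-n$, and so has level $n$.

\emph{Step 2.}
The group $C$ acts freely on $A/D$.
Let $X_n(D)$ be the set of $n$-tuples in $A/D$ whose entries lie in distinct $C$-orbits.
The remaining tuples span a subfunctor $R_n$, and we define the functor $k[X_n]$ by the exact sequence
$$0\to R_n(D)\to k[(A/D)^n]\to k[X_n(D)]\to0 .$$
We claim that $k[X_n]$ has level $n$ for $n\ge1$.
Filter $R_n$ by the number $m$ of orbits that a tuple meets.
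The factors are sums of copies of $k[X_m]$ with $1\le m<n$, so by induction $R_n$ has level $n-1$.
Thus $h^{j+1}(R_n)=0$ for $j<r-n-1$, and the claim follows from Step 1.

\emph{Step 3.}
The group $\Lambda=C\wr\mathrm{Sym}(n)$ acts freely on $X_n(D)$.
We claim that $k[X_n]\otimes_{k\Lambda}V$ has level $n$ for every finite-dimensional $k\Lambda$-module $V$.
Choose an exact sequence $0\to V\to V'\to V''\to0$ in which $V'$ is free of finite rank.
It stays exact after tensoring with $k[X_n]$, and the middle term then has level $n$ by Step 2.
For $j<r-n-1$, the group $h^j$ for $V$ is therefore a quotient of the group $h^{j-1}$ for $V''$.
The claim follows by induction on $j$.

\emph{Step 4.}
For $a\in A$, let $\pi_a\colon N\to L$ be the action of $a$ followed by the projection onto $L$.
On $C_N(D)$ this map depends only on $aD$, and $\pi_{ca}=c\circ\pi_a$ for $c\in C$.
Representatives of the $C$-orbits on $A/D$ identify $C_N(D)$ with a direct power of $L$.

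Filter $F_b(D)$ by the spans of the products of at most $n$ classes $\pi_a^*(u)$, where $u\in H^{>0}(L)$.
This is a filtration by subfunctors.
By the K\"unneth formula its $n$-th factor is $k[X_n]\otimes_{k\Lambda}V$, where $V$ is the part of $H^{>0}(L)^{\otimes n}$ of degree $b$.
Since $b>0$ and $H^1(L)=0$, only the factors with $1\le n\le b/2$ occur.
For these we have $j\le r-1-2n<r-n-1$, and Step 3 finishes the proof.
\end{proof}

\begin{prop}\label{prop:invariant}
Suppose that $H_j(\Gamma,\Gf)=0$ for $j\le r-2$.
Let $m\le r-2$.
If some nontrivial element of $L$ acts trivially on $\rH_i(\Gamma)$ for all $i\le m$, then $\Gamma$ is $m$-acyclic.
\end{prop}
\begin{proof}
Let $\overline\Gamma=\Gamma\cup\{1\}$ be the cone on $\Gamma$.
We first show that the equivariant cohomology $H^t_N(\overline\Gamma,\Gamma)$ vanishes for $t\le r-1$.
We use the two standard spectral sequences for equivariant cohomology~\cite[VII.7]{Br}.
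Consider the restriction maps
$$H^t_N(\overline\Gamma,\Gamma)\longrightarrow H^t_N(\Gf\cup\{1\},\Gf)\longrightarrow H^t(\cP,\cP-\{1\}).$$
The first is injective, because the hypothesis gives $H_N^{t-1}(\Gamma,\Gf)=0$.
By (C1), the spectral sequence of the stabilizers for the middle group has $E_2^{j,b}=h^j(F_b)$.
By Lemma~\ref{lem:functor} only the row $b=0$ contributes in degree $t$.
Restriction maps this row isomorphically onto $H^*(\cP,\cP-\{1\})$, so the second map is injective too.
However, the composite factors through $H^t(\Ap(A)\cup\{1\},\Ap(A))$, which is zero since $\Ap(A)$ is contractible.
This proves the vanishing.

Now $N$ is a minimal normal subgroup of $G$, and $G$ acts on $\Gamma$.
So all of $N$ acts trivially on $\rH_i(\Gamma)$ for $i\le m$.
If $i\le m$ were the first degree with $\rH^i(\Gamma)\ne0$, then the other spectral sequence would give
$H_N^{i+1}(\overline\Gamma,\Gamma)\cong\rH^i(\Gamma)^N\ne0$, a contradiction.
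\end{proof}

\subsection{Wreath products}

\begin{thm}\label{thm:untwisted}
Every untwisted product is residually spherical.
\end{thm}
\begin{proof}
We use induction on $|N||A|$.
It suffices to show that $(N,A)$ itself is spherical, and we may assume that $r\ge2$ and that the action is faithful.
Discard any trivial factors.
If $A$ is not transitive on the factors, or if a factor is not simple, then $N$ is an extension of two smaller untwisted products and Lemma~\ref{lem:ext} applies.
Abelian factors are covered by Theorem~\ref{thm:solvable}.

We are left with a basic pair for which $C=1$, so that $\Gamma=\Gf$.
By induction $\Gamma_{r-1}$ is $(r-3)$-acyclic.
Lemma~\ref{lem:move}, with $W=W'=\emptyset$, shows that $L$ acts trivially on $\rH_i(\Gamma)$ for $i\le r-2$.
By Proposition~\ref{prop:invariant}, $\Gamma$ is $(r-2)$-acyclic.
\end{proof}

\section{The slim geometries}\label{sec:slim}

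In this section $C=\langle\sigma\rangle$ has order $p$.

\begin{lem}\label{lem:relative}
For $W\subseteq\Sigma$ we have
$$H_j(\Gamma^W,\Gf)=\bigoplus_{\tau\in W}H_j(\Gamma^{\{\tau\}},\Gf).$$
This group is zero for $j\le r-2$.
\end{lem}
\begin{proof}
For a conjugate $s$ of $\sigma$ in $G$, put $\Gamma_s=\Ap(C_G(s))$.
This poset is contractible.
Each of its non-free elements contains $s$, because a $p$-subgroup of $G$ maps injectively to $A$.
So every chain of $\Gamma$ that is not in $\Gf$ lies in exactly one $\Gamma_s$.
The relative chain complex is therefore the sum of those of the pairs $(\Gamma_s,\Gamma_s\cap\Gf)$ with $\tau(\langle s\rangle)\in W$.
This gives the decomposition.

It remains to see that $\Gamma_\sigma\cap\Gf$ is $(r-2)$-spherical.
We have $C_G(\sigma)=\langle\sigma\rangle\times(L_0\wr A_0)$.
Projection gives a map from $\Gamma_\sigma\cap\Gf$ to $\Ap(L_0\wr A_0)$.
By Theorem~\ref{thm:untwisted} the target is homotopy Cohen--Macaulay of dimension $r-2$.
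The fibre below $E$ consists of the nontrivial subgroups of $\langle\sigma\rangle\times E$ that do not contain $\sigma$.
It is $(\rank E-1)$-spherical by Lemma~\ref{lem:affine}, so Lemma~\ref{lem:fibre} applies.
\end{proof}

In particular the first hypothesis of Proposition~\ref{prop:invariant} always holds.

\begin{cor}\label{cor:almost}
Both $\Gf_r$ and $\Gamma_r$ are $(r-3)$-acyclic.
\end{cor}
\begin{proof}
For $r=2$ they are non-empty, so let $r\ge3$.
By Lemma~\ref{lem:relative}, the inclusion $\Gf\to\Gamma$ is an isomorphism on $\rH_i$ for $i\le r-3$.
By induction we can apply Lemma~\ref{lem:move} with $W=W'=\emptyset$ and $m=r-3$.
Thus $L$ acts trivially on these groups, and they vanish by Proposition~\ref{prop:invariant}.
\end{proof}

To reach degree $r-2$ we must allow some non-free subgroups.
We need enough of them for hypothesis (i) of Lemma~\ref{lem:move}, and few enough for hypothesis (ii).

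\begin{defn}
A \emph{family} is a non-empty set $\cS$ of $\sigma$-invariant subgroups $S\le L$, each with $[S,\sigma]$ solvable.
We put
$$W(\cS)=\bigcup_{S\in\cS}\sigma^S .$$
The family is \emph{$r$-sufficient} if $\Gamma_r^{W(\cS)}$ is $(r-2)$-acyclic.
An element $g\in L$ is \emph{$r$-movable} in a family $\cS'$ if there is an $(r-1)$-sufficient family $\cS$ such that, for each $S\in\cS$, the group $\langle S,g\rangle$ lies in a member of $\cS'$.
\end{defn}

The family $\cS$ is allowed to depend on $g$.
Note also that sufficiency depends only on the set $W(\cS)$.

\begin{prop}\label{prop:step}
Let $r\ge2$ and let $\cS'$ be a family.
\begin{itemize}
\item[\rm(a)] If some nontrivial element of $L$ is $r$-movable in $\cS'$, then $\Gamma_r$ is $(r-2)$-acyclic.
\item[\rm(b)] If the elements that are $r$-movable in $\cS'$ generate $L$, then $\cS'$ is $r$-sufficient.
\end{itemize}
\end{prop}
\begin{proof}
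Let $g$ be $r$-movable by means of $\cS$, and put $W=W(\cS)$ and $W'=W(\cS')$.
We verify hypothesis (ii) of Lemma~\ref{lem:move}.
Let $E$ be non-free with $\tau=\tau(E)\in W$.
There is $S'\in\cS'$ with $g\in S'$ and $\tau\in\sigma^{S'}$.
Then $S'$ is $\tau$-invariant and $[S',\tau]=[S',\sigma]$ is solvable.

Let $R\le S'$ be generated by the images of $g$ under the powers of $\tau$.
Let $R_E\le N$ be the direct product of the $E$-conjugates of $R$, so that $\langle g,E\rangle=R_E\rtimes E$.
The $E$-conjugates of $[R,\tau]$ generate a solvable normal subgroup of $R_E$, and the quotient is an untwisted product.
Hence $(R_E,E)$ is spherical, by Lemma~\ref{lem:ext} and Theorems~\ref{thm:solvable} and~\ref{thm:untwisted}.
By (C1), every non-free $p$-subgroup $F$ of $R_E\rtimes E$ satisfies $\tau(F)\in\tau^R\subseteq\sigma^{S'}\subseteq W'$.
This proves (ii).

Fix $i$ with $0\le i\le r-2$ and put $V=\rH_i(\Gf)$.
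For $X\subseteq\Sigma$, let $K_X$ be the kernel of $V\to\rH_i(\Gamma^X)$.
By Lemma~\ref{lem:relative},
$$\rH_i(\Gamma^X)=V/K_X,\qquad K_X=\sum_{\tau\in X}K_{\{\tau\}} .$$
Lemma~\ref{lem:move} now gives $(g-1)V\subseteq K_{W'}$.
Thus $g$ acts trivially on $\rH_i(\Gamma)=V/K_\Sigma$, and (a) follows from Proposition~\ref{prop:invariant}.

The same inclusion shows that $g$ stabilizes $K_{W'}$.
In case (b), the subspace $K_{W'}$ is therefore invariant under $L$.
Since $L$ permutes the subspaces $K_{\{\tau\}}$ transitively and $W'\ne\emptyset$, we get $K_{W'}=K_\Sigma$.
By (a) this is all of $V$, so $\rH_i(\Gamma^{W'})=0$.
\end{proof}

\section{The concrete families}\label{sec:concrete}

We keep the notation of Subsection~\ref{subsec:field}, and let $l$ be the Lie rank of $L$.

\begin{lem}\label{lem:torus}
The family $\{T\}$ is $2$-sufficient.
\end{lem}
\begin{proof}
The family consisting of the trivial group is $1$-sufficient, since $\Gamma_1^{\{\sigma\}}$ is non-empty.
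So all elements of $T$ and of $L_0$ are $2$-movable in $\{T,L_0\}$.
By Lemma~\ref{lem:restore} and Proposition~\ref{prop:step}, this family is $2$-sufficient.
As $\sigma^{L_0}=\{\sigma\}$, it defines the same set $W$ as $\{T\}$.
\end{proof}

\begin{lem}\label{lem:roots}
If $2\le r\le l+3$, then $\Gamma_r$ is $(r-2)$-acyclic.
\end{lem}
\begin{proof}
Let $\alpha_1,\ldots,\alpha_l$ be the simple roots, and let $\alpha_0$ be a negative root that involves every simple root.
(This choice of generators is familiar from affine root systems and from the Kac--Moody--Steinberg groups of~\cite{EJ}.)
For $J\subseteq\{0,1,\ldots,l\}$ put
$$S_J=\langle T,U_{\alpha_i}\mid i\in J\rangle .$$
Any $l$ of the roots $\alpha_i$ are linearly independent, and so lie in a common positive system.
Hence $S_J$ is solvable when $|J|\le l$.
When $|J|=l+1$, the group $S_J$ contains $B^+$ and $U_{\alpha_0}$.
It lies in no proper parabolic subgroup, and so equals $L$.

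For $0\le j\le l$, let $\cS_j=\{S_J\mid |J|=j\}$.
We claim that $\cS_j$ is $(j+2)$-sufficient.
For $j=0$ this is Lemma~\ref{lem:torus}.
If it holds for $j-1$, then all elements of $T$ and of the groups $U_{\alpha_i}$ are $(j+2)$-movable in $\cS_j$.
The claim follows from Proposition~\ref{prop:step}(b), and part (a) proves the lemma for $r\le l+2$.

Finally, $T$ lies in every member of $\cS_l$.
So its elements are $(l+3)$-movable in $\cS_l$, and part (a) gives the case $r=l+3$.
\end{proof}

\begin{lem}\label{lem:five}
If $2\le r\le5$, then $\Gamma_r$ is $(r-2)$-acyclic.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:roots} only $r=5$ remains.
Since $[M,\sigma]\le T$, the set $\{B^+,M\}$ is a family.
Both members contain $T$, and together they generate $L$.
By Lemma~\ref{lem:torus} and Proposition~\ref{prop:step}(b), this family is $3$-sufficient.
By (C2) we have $\sigma^M=\sigma^T\subseteq\sigma^{B^+}$.
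Therefore $\{B^+\}$ is itself $3$-sufficient, and likewise so is $\{B^-\}$.

It follows that all elements of $B^+$ and of $B^-$ are $4$-movable in $\{B^+,B^-\}$, and so this family is $4$-sufficient.
Both of its members contain $T$.
Hence the elements of $T$ are $5$-movable in it, and Proposition~\ref{prop:step}(a) applies.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
We show that $(N,A)$ is residually spherical.
By Lemma~\ref{lem:ext} it is enough to treat each chief factor of $G$ inside $N$.
Abelian factors are covered by Theorem~\ref{thm:solvable}, and untwisted products by Theorem~\ref{thm:untwisted}.
Any other factor is a product of copies of a group $L$ of Lie rank $l$, where $r\le\rho=\max(5,l+3)$.

We prove that every pair $(K,E)$ of rank at most $\rho$, with $K$ a direct power of this $L$, is residually spherical.
We use induction on $|K||E|$.
By Lemma~\ref{lem:ext} we may assume that $E$ is transitive on the factors.
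The stabilizer of a factor induces on it a group of order at most $p$.

Consider a residue $(C_K(D),F/D)$ with $(D,F)\ne(1,E)$.
If the stabilizer in $D$ of a factor acts trivially on it, then $C_K(D)$ is a direct power of $L$, and induction applies.
Otherwise the residue is an untwisted product of copies of $L_0$, and Theorem~\ref{thm:untwisted} applies.

It remains to show that $(K,E)$ itself is spherical.
We may assume that it has rank at least $2$ and that the action is faithful, so the pair is basic.
If $C=1$ we use Theorem~\ref{thm:untwisted}.
If $C\ne1$ we use Lemmas~\ref{lem:roots} and~\ref{lem:five}, which hold for every $k$.
\qed

\paragraph{Proof of Corollary~\ref{cor:main}.}
Part (a) is a case of Theorem~\ref{thm:untwisted}.
For (b), let $P$ be a Sylow $p$-subgroup of $H$ and let $N=O_{p'}(H)$.
A $p$-solvable group with abelian Sylow $p$-subgroups has $p$-length at most $1$, so $NP$ is normal in $H$.
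Hence $\Ap(H)=\Ap(N\rtimes\Omega_1(P))$, and Theorem~\ref{thm:main} applies.
\qed

\paragraph{Proof of Theorem~\ref{thm:almost}.}
By Theorem~\ref{thm:main} we may assume that $r\ge6$ and that the simple factors of $N$ are twisted.
We may also assume that the action is faithful, so the pair is basic with $C\ne1$.
Then $\Gamma$ is simply connected by Proposition~\ref{prop:sc}.
By Corollary~\ref{cor:almost}, applied to every $k$, its reduced integral homology vanishes in degrees at most $r-3$.
Both assertions now follow from the Hurewicz theorem.
\qed

\begin{thebibliography}{99}
\bibitem{Al} J.~L. Alperin, A Lie approach to finite groups, in: \emph{Groups---Canberra 1989}, Lecture Notes in Math. 1456, Springer, 1990, 1--9.
\bibitem{As} M. Aschbacher, Simple connectivity of $p$-group complexes, \emph{Israel J. Math.} 82 (1993), 1--43.
\bibitem{FGT} M. Aschbacher, \emph{Finite Group Theory}, 2nd ed., Cambridge University Press, 2000.
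\bibitem{Bj} A. Bj\"orner, Topological methods, in: \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.
\bibitem{BH} R.~J. Blok and C. Hoffman, A quasi Curtis-Tits-Phan theorem for the symplectic group, arXiv preprint, May 2008.
\bibitem{Br} K.~S. Brown, \emph{Cohomology of Groups}, Springer, 1982.
\bibitem{Di} A. D\'iaz Ramos, On Quillen's conjecture for $p$-solvable groups, arXiv:1604.01922.
\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, Property (T) for noncommutative universal lattices, \emph{Invent. Math.} 179 (2010), 303--347.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.
\bibitem{Ho} R.~B. Howlett, On the degrees of Steinberg characters of Chevalley groups, \emph{Math. Z.} 135 (1974), 125--135.
\bibitem{MP} E.~G. Minian and K.~I. Piterman, The fundamental group of the $p$-subgroup complex, arXiv:1903.03549.
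\bibitem{Op} OpenAI, Rational homology and Quillen's conjecture, preprint, September 2026, github.com/openai/math.
\bibitem{Qu} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978), 101--128.
\bibitem{Se} Y. Segev, Simply connected coset complexes for rank 1 groups of Lie type, \emph{Math. Z.} 217 (1994), 199--214.
\bibitem{Ti} J. Tits, Ensembles ordonn\'es, immeubles et sommes amalgam\'ees, \emph{Bull. Soc. Math. Belg. S\'er. A} 38 (1986), 367--387.
\end{thebibliography}

\end{document}
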